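\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Hper}{\textup{(H$_{per}$)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Critical mass and threshold ground states of the NLSE\\ on periodic metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study ground states of prescribed mass for the $L^2$-critical nonlinear Schr\"odinger equation on periodic metric graphs that have no terminal edge, but contain an edge cutting off a compact subgraph. It was an open problem whether the critical mass of such a graph can equal that of the real line, and whether ground states exist in that case. We prove that equality can occur, both with and without ground states, and we determine exactly the topologies that allow it. The main tools are a lower bound for the critical mass in terms of torsional rigidity and a compactness result at the threshold. The same arguments confirm a conjecture of Adami, Serra and Tilli on graphs with half-lines.
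\end{abstract}

\section{Introduction}

On a non-compact metric graph, the existence of ground states for the nonlinear Schr\"odinger equation depends on the shape of the domain. For graphs with half-lines this was analysed by Adami, Serra and Tilli \cite{AST1,AST2,AST3}. Periodic graphs were studied by bifurcation methods in \cite{PS}, at fixed frequency in \cite{Pa}, and at fixed mass by Dovetta \cite{D} and by Soave and Villata \cite{SV}.

This paper deals with the \emph{critical} NLS energy
\begin{equation}\label{energy}
E(u,\G)=\frac12\int_\G|u'|^2\,dx-\frac16\int_\G|u|^6\,dx
\end{equation}
on a \emph{periodic graph} $\G\neq\rr$, that is, a doubly infinite chain of copies of a compact graph (see Section \ref{sec:prel}). Functions are real-valued, and those in $H^1(\G)$ are continuous at the vertices. We write $\|\cdot\|_p$ for the $L^p$ norm and $|A|$ for the total length of a set $A$. A \emph{ground state of mass} $\mu$ is a function attaining
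\[
\mathcal E_\G(\mu):=\inf_{u\in H^1_\mu(\G)}E(u,\G),\qquad H^1_\mu(\G):=\{u\in H^1(\G):\|u\|_2^2=\mu\}.
\]
The problem is governed by the Gagliardo--Nirenberg quotient and the associated \emph{critical mass},
\[
Q(u):=\frac{\|u\|_6^6}{\|u\|_2^4\|u'\|_2^2},\qquad C_\G:=\sup_{u\in H^1(\G)\setminus\{0\}}Q(u),\qquad \mu_\G:=\sqrt{3/C_\G}.
\]

Let us recall the results of \cite{D}. One always has $\mu_{\rr^+}\le\mu_\G\le\mu_\rr$, where $\mu_\rr=2\mu_{\rr^+}=\sqrt3\pi/2$. The level $\mathcal E_\G(\mu)$ is zero for $\mu\le\mu_\G$, negative for $\mu>\mu_\G$ and $-\infty$ for $\mu>\mu_\rr$, and it is not attained for $\mu<\mu_\G$. Call \emph{stem} an edge whose removal leaves a compact connected component; assumption \Hper{} of \cite{D} says that there are no stems. Under \Hper{} one has $\mu_\G=\mu_\rr$, while $\mu_\G=\mu_{\rr^+}$ if there is a terminal edge (an edge ending at a vertex of degree one). In both cases there are no ground states \cite[Theorem 1.2]{D}. On all other graphs, \emph{provided that} $\mu_\G<\mu_\rr$, ground states exist exactly for $\mu\in[\mu_\G,\mu_\rr]$ \cite[Theorem 1.3]{D}. A graph with no terminal edge is therefore of one of three types:
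\begin{itemize}
\item[(I)] $\mu_\G<\mu_\rr$, and ground states exist exactly for the \emph{interval} of masses $[\mu_\G,\mu_\rr]$;
\item[(S)] $\mu_\G=\mu_\rr$, and ground states exist for the \emph{single} mass $\mu_\rr$;
\item[(N)] $\mu_\G=\mu_\rr$, and ground states exist for \emph{no} mass.
\end{itemize}

A periodic row of signposts is of type (I) \cite[Proposition 4.2]{D}, and it is asked in \cite{D} whether the same holds for every graph violating \Hper{} with no terminal edge. In \cite{SV} it is still listed as open whether $\mu_\G=\mu_\rr$ can occur for these graphs, and whether a ground state exists if it does. For graphs with half-lines the same problem goes back to \cite[Section 1]{AST3}, where it is conjectured that topology alone decides neither question. We answer these questions here.

A \emph{rooted graph} is a compact connected graph $\Omega$ with a marked point $o$. Its \emph{torsional rigidity} is
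\begin{equation}\label{torsion}
T(\Omega):=\max\Big\{\frac{(\int_\Omega w\,dx)^2}{\int_\Omega|w'|^2\,dx}\,:\,w\in H^1(\Omega)\setminus\{0\},\ w(o)=0\Big\},
\end{equation}
and it can be computed by solving a finite linear system. The \emph{head} of a stem $e$ is the compact component that $e$ cuts off, rooted at the endpoint of $e$ it contains. The \emph{branch} $\Omega_e$ is the union of $e$ and its head, rooted at the other endpoint of $e$. Up to translations there are finitely many stems, and we set
\[
\kappa_\G:=\max\Big(\{1\}\cup\Big\{\frac{12\,T(\Omega_e)}{|\Omega_e|^3}\,:\,e\text{ a stem of }\G\Big\}\Big).
\]

\begin{thm}\label{thm1}
Let $\G$ be a periodic graph. Then
\begin{equation}\label{bound}
\mu_\G\ge\frac{\mu_\rr}{\sqrt{\kappa_\G}}.
\end{equation}
If $12\,T(\Omega_e)\le|\Omega_e|^3$ for every stem $e$, then $\G$ is of type \textup{(N)}.

The constant $12$ is optimal: if $\Omega$ is any rooted graph with $12\,T(\Omega)>|\Omega|^3$, and $\G$ is the real line with a copy of $\Omega$ attached by its root at each point of $d\zz$, then $\mu_\G<\mu_\rr$ for all large $d$.
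\end{thm}

Since $\kappa_\G=1$ under \Hper{} and $\kappa_\G=4$ when there is a terminal edge, \eqref{bound} is an equality in both cases of \cite[Theorem 1.2]{D}. For a new example, let each branch consist of a stem of length $b$ with two loops of length $1/2$ at its end (Figure \ref{fig}(b)). By \eqref{stemformula} below, $T=\frac1{48}+\frac13((1+b)^3-1)$. Hence, whatever the period, this graph is of type (N) when
\[
b\le(5/4)^{1/3}-1,
\]
although it violates \Hper. For every larger $b$ it is of type (I) if the period is large enough.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-0.8,0)--(4.8,0);
\foreach \x in {0,2,4}{
 \draw (\x,0)--(\x,0.5); \draw (\x,0.85) circle (0.35); \draw (\x,1.45) circle (0.25);
 \fill (\x,0) circle (1.5pt); \fill (\x,0.5) circle (1.5pt); \fill (\x,1.2) circle (1.5pt);}
\node at (2,-0.5) {(a)};
\draw (6.7,0)--(12.3,0);
\foreach \x in {7.5,9.5,11.5}{
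 \draw (\x,0)--(\x,0.5);
 \draw (\x,0.5) .. controls (\x-1.3,0.7) and (\x-0.4,2) .. (\x,0.5);
 \draw (\x,0.5) .. controls (\x+1.3,0.7) and (\x+0.4,2) .. (\x,0.5);
 \fill (\x,0) circle (1.5pt); \fill (\x,0.5) circle (1.5pt);}
\node at (9.5,-0.5) {(b)};
\end{tikzpicture}
\caption{periodic graphs with hanging towers (a), and with stems but no hanging tower (b).}
\label{fig}
\end{figure}

The effect of the length of the stems depends on one special configuration. A \emph{tower} is the rooted graph obtained from an interval $[-a_n,a_n]$ by identifying $a_j$ with $-a_j$, for some $0<a_1<\dots<a_n$ and $n\ge1$, the root being $\pm a_n$. These chains of circles are the compact parts of the ``towers of bubbles'' of \cite[Example 2.4]{AST1}. We say that $\G$ has a \emph{hanging tower} if the head of some stem is a tower (Figure \ref{fig}(a)).

\begin{thm}\label{thm2}
Let $\G$ be a periodic graph with at least one stem and no terminal edge, and let $\G_s$ be obtained by multiplying the lengths of all stems by $s>0$. Then $\mu_{\G_s}$ is continuous in $s$, and it tends to $\mu_\rr$ as $s\to0$ and to $\mu_{\rr^+}$ as $s\to+\infty$. Moreover:
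\begin{itemize}
\item[(i)] if $\G$ has a hanging tower, then $\G_s$ is of type \textup{(I)} for every $s$;
\item[(ii)] otherwise, there exist $0<s_1\le s_2<+\infty$ such that $\G_s$ is of type \textup{(N)} for $s<s_1$, of type \textup{(S)} for $s\in\{s_1,s_2\}$, and of type \textup{(I)} for $s>s_2$.
\end{itemize}
\end{thm}

This identifies the topologies for which the assumption $\mu_\G<\mu_\rr$ of \cite[Theorem 1.3]{D} is automatic. Let $m$ be the number of edges of $\G$ up to translations. For $\ell\in(0,+\infty)^m$, let $\G(\ell)$ be the periodic graph with the same combinatorial structure and edge lengths $\ell$.

\begin{thm}\label{thm3}
Let $\G$ be a periodic graph with at least one stem and no terminal edge.
\begin{itemize}
\item[(i)] If $\G$ has a self-loop at a vertex of degree $3$, then every $\G(\ell)$ is of type \textup{(I)}, and the range of $\ell\mapsto\mu_{\G(\ell)}$ is $(\mu_{\rr^+},\mu_\rr)$.
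\item[(ii)] Otherwise all three types occur, and the range is $(\mu_{\rr^+},\mu_\rr]$. Types \textup{(I)} and \textup{(N)} occur on open sets of lengths, and every continuous path joining these two sets contains a graph of type \textup{(S)}.
\end{itemize}
\end{thm}

Finally, consider connected graphs with finitely many edges, at least two half-lines, at least one stem and no terminal edge. This is case (d) of \cite{AST3}. The facts recalled above on $\mu_\G$ and $\mathcal E_\G$, and the division into three types, hold for these graphs by \cite[Section 2 and Theorem 3.4]{AST3}.

\begin{thm}\label{thm4}
Let $\G$ be a graph with half-lines as just described.
\begin{itemize}
\item[(i)] Inequality \eqref{bound} holds. If $\kappa_\G=1$, there is no ground state of any mass, even if the exponent $6$ in \eqref{energy} is replaced by any $p\in(2,6)$.
\item[(ii)] If $\G$ has a hanging tower, it is of type \textup{(I)}. Otherwise $\G_s$ is of type \textup{(N)} for small $s$ and of type \textup{(I)} for large $s$.
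\item[(iii)] If $\G$ has at least three half-lines, all the conclusions of Theorems \ref{thm2} and \ref{thm3} hold, $m$ being the number of bounded edges.
\item[(iv)] If $\G$ has a single stem $e$ and consists of a line with $\Omega_e$ attached, then $\G$ is of type \textup{(N)} when $12\,T(\Omega_e)\le|\Omega_e|^3$, and of type \textup{(I)} otherwise.
\end{itemize}
\end{thm}

In particular, (iii) confirms both parts of the conjecture in \cite{AST3}. We do not know whether $s_1=s_2$ in general.

Let us comment on the methods. Symmetric rearrangement fails when there are stems, because some values may be attained only once. We use instead the modified torsional rigidity of Kohler-Jobin \cite{KJ} (see \cite{Br}, and \cite{MP} for metric graphs). Her rearrangement increases the $L^2$ norm along with the other $L^p$ norms, so it gives no control on $Q$. We keep her choice of the level sets and choose the heights so that the mass is preserved.

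To obtain type (S) we must exclude concentration at the mass $\mu_\rr$, which is decided by exponentially small terms. The closest earlier work is that of Berkolaiko, Marzuola and Pelinovsky \cite{BMP} on edge-localized states of large mass for the cubic equation. Loops at vertices of degree $3$ are already singled out there, while loops at vertices of degree $4$ are left undecided. Our argument is variational, and starts from the classical completion of the square behind the sharp inequality on the line \cite{N}.

\medskip
Section \ref{sec:prel} collects definitions and facts on torsion. Theorem \ref{thm1} is proved in Section \ref{sec:bound}, Theorems \ref{thm2}--\ref{thm3} in Section \ref{sec:threshold}, and Theorem \ref{thm4} in Section \ref{sec:half}. Appendix \ref{app} contains a graph-theoretical result used in Section \ref{sec:threshold}.

\section{Periodic graphs: lengths, level sets and torsion}\label{sec:prel}

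We adopt \cite[Definition 2.1]{D}. Let $\K$ be a compact connected graph, and let $\sigma:D\to R$ be a bijection between two disjoint non-empty sets of vertices of $\K$. The periodic graph with cell $\K$ is obtained from copies $\K_i$, $i\in\zz$, by identifying each $x\in D$ in $\K_i$ with $\sigma(x)$ in $\K_{i+1}$. Once the graph is built we disregard its vertices of degree two, so edges are maximal arcs. Interior points of edges are said to have degree two.

In this section, in Sections \ref{sub:rearr}--\ref{sub:test} and in the Appendix, $\G$ is either periodic or a connected graph with finitely many edges and at least two half-lines.

The quotient $Q$ is unchanged if $u$ is multiplied by a constant or the graph is dilated. If $q^{-1}\le\ell_j'/\ell_j\le q$ for every $j$, the natural map $\G(\ell)\to\G(\ell')$, affine on each edge, changes each integral in $Q$ by a factor between $q^{-1}$ and $q$. Hence
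\begin{equation}\label{cont}
\ell\mapsto\mu_{\G(\ell)}\quad\text{is continuous.}
\end{equation}

\begin{defn}
An $H^1$ function $u\not\equiv0$ on $\G$, or on a rooted graph, is \emph{tame} if $\inf u=0$ and the graph can be cut, at a locally finite set of points containing the vertices, into bounded open intervals on each of which $u$ is either constant or $C^1$ with $u'\neq0$. Setting $M:=\max u$, a level $t\in(0,M)$ is \emph{regular} if it is not the value of $u$ at a cut point.
\end{defn}

Nonnegative, nonzero, piecewise linear functions with compact support are tame. So are nonnegative ground states, for any exponent $p\in(2,6]$. Indeed, they solve $u''+u^{p-1}=\lambda u$ with Kirchhoff conditions. At a zero all outgoing derivatives would vanish, so $u>0$ everywhere by uniqueness for the Cauchy problem. Thus $u$ is analytic on each edge, up to the endpoints.

If $u$ is tame, the sets $\{u\ge t\}$ with $t>0$ are compact, so non-regular levels can accumulate only at $0$. The function $\rho(t):=|\{u>t\}|$ is nonincreasing and right-continuous. At regular levels we put
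\[
N(t):=\#\,u^{-1}(t)\ge1,\qquad f(t):=\sum_{u(x)=t}|u'(x)|.
\]
Near such a level $N$ is constant, $f$ is continuous and $-\rho'(t)=\sum_{u(x)=t}|u'(x)|^{-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
-\rho'(t)f(t)\ge N(t)^2,
\end{equation}
with equality if and only if $|u'|$ has the same value at all preimages of $t$. A change of variables gives $\int\chi(u)|u'|^2dx=\int_0^M\chi f\,dt$ for every Borel $\chi\ge0$. If moreover $u$ is constant on no interval, counting the ends of monotone arcs at any level $t\in(0,M]$ gives
\begin{equation}\label{degree}
\sum_{u(x)=t}\deg x=N(t-)+N(t+),\qquad\text{where }N(M+):=0.
\end{equation}

The maximum in \eqref{torsion} is attained by the \emph{torsion function} $w$. It solves $-w''=1$ on each edge, with $w(o)=0$ and Kirchhoff conditions elsewhere, and $T(\Omega)=\int w\,dx=\int|w'|^2dx$. The following Saint-Venant inequalities are due to Mugnolo and Pl\"umer \cite[Theorem 4.6]{MP}. We include the short proof, since the equality cases matter here.

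\begin{prop}\label{SV}
Every rooted graph satisfies $T(\Omega)\le|\Omega|^3/3$, with equality only for an interval rooted at an endpoint. If every edge of $\Omega$ lies on a cycle, then $T(\Omega)\le|\Omega|^3/12$, with equality only if $\Omega$ is a tower.
\end{prop}

\begin{proof}
The torsion function is strictly concave on each edge, so by the Kirchhoff conditions it has no local minimum other than $o$. It is tame, and integrating its equation over $\{w>t\}$ gives $f=\rho$. By \eqref{CS},
\[
T(\Omega)=\int_0^M\frac{\rho^2}{f}\,dt\le\int_0^M\frac{\rho^2(-\rho')}{N^2}\,dt.
\]
Both inequalities follow, because $N\ge2$ if every edge lies on a cycle. Equality in the first one forces $N\equiv1$. Then $o$ has degree one, and by \eqref{degree} no point has degree larger than two.

Equality in the second one forces $N\equiv2$ and equality in \eqref{CS}. Between two consecutive non-regular levels, $\Omega$ then consists of two arcs of equal length. There are no points of degree one, so the two arcs meet at the level $0$ and at the level $M$. At an intermediate non-regular level, the four ends meet either all at one point or in two pairs. In the latter case each pair joins a lower arc to an upper arc, as there is no local minimum. Hence $\Omega$ is a tower.
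\end{proof}

Thus $1\le\kappa_\G\le4$, and $\kappa_\G=4$ exactly when $\G$ has a terminal edge.

For $x$ in the interior of a stem $e$, let $\Omega_x\subset\Omega_e$ be the compact subgraph cut off by $x$, rooted at $x$. If $w$ is the torsion function of $\Omega_e$, then $|w'(x)|=|\Omega_x|$ and $w-w(x)$ is the torsion function of $\Omega_x$. Therefore
\begin{equation}\label{stemformula}
T(\Omega_e)=T(\Omega_x)+\tfrac13\big(|\Omega_e|^3-|\Omega_x|^3\big).
\end{equation}
Since $\kappa_\G\le4$, we deduce
\begin{equation}\label{alongstem}
12\,T(\Omega_x)\le\kappa_\G|\Omega_e|^3-4\big(|\Omega_e|^3-|\Omega_x|^3\big)\le\kappa_\G|\Omega_x|^3.
\end{equation}

\begin{prop}\label{short}
If $\G$ has no terminal edge, then $\kappa_{\G_s}\to1$ as $s\to0$. If in addition $\G$ has no hanging tower, then $\kappa_{\G_s}=1$ for all small $s$.
\end{prop}

\begin{proof}
Fix a stem, let $\Omega^s$ be its branch in $\G_s$, and let $\Omega^0$ be obtained by collapsing each stem contained in $\Omega^s$ to a point. As there is no terminal edge, $|\Omega^0|>0$. An edge of $\Omega^s$ lying on no cycle separates a compact piece from the root, so it is a stem. Hence every edge of $\Omega^0$ lies on a cycle.

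Let $b=O(s)$ be the total length of the stems in $\Omega^s$, and let $w\in H^1(\Omega^s)$ vanish at the root, with $\|w'\|_2=1$. Since stems lie on no cycle, there is $w_1\in H^1(\Omega^s)$ vanishing at the root, with $w_1'=w'$ on the stems and $w_1'=0$ elsewhere. It satisfies $|w_1|\le\sqrt b$. The difference $w_0=w-w_1$ is constant on each stem, so it defines a function on $\Omega^0$, with $\|w_0'\|_2\le1$ and $|w_0|\le|\Omega^0|^{1/2}$. Thus
\[
\Big|\int_{\Omega^s}w\,dx\Big|\le T(\Omega^0)^{1/2}+b\,|\Omega^0|^{1/2}+\sqrt b\,|\Omega^s|,
\]
and by Proposition \ref{SV}
\[
\limsup_{s\to0}\frac{12\,T(\Omega^s)}{|\Omega^s|^3}\le\frac{12\,T(\Omega^0)}{|\Omega^0|^3}\le1.
\]
The last inequality is strict unless $\Omega^0$ is a tower. As only finitely many branches need to be considered, it remains to show that in this case $\G$ has a hanging tower.

Choose a stem in $\Omega^s$ whose head $\mathcal H$, with root $z$, contains no stem. Then $\mathcal H$ is a subgraph of $\Omega^0$, and $\mathcal H\setminus\{z\}$ is a non-empty union of components of $\Omega^0\setminus\{z\}$ that miss the root of $\Omega^0$. In a tower such a component exists only if $z=\pm a_j$ for some $j$, and it is then the image of $(-a_j,a_j)$. So $\mathcal H$ is a tower.
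\end{proof}

\section{The torsional bound}\label{sec:bound}

\subsection{A mass-preserving rearrangement}\label{sub:rearr}

Let $u$ be tame on $\G$ and write $\kappa=\kappa_\G$. Following \cite{KJ}, we introduce
\[
S(t):=\int_t^M\frac{\rho^2}{f}\,d\tau,\qquad t\in(0,M],
\]
which is finite by \eqref{CS}.

\begin{lem}\label{modified}
For every $t\in(0,M]$ we have $12\,S(t)\le\kappa\rho(t)^3$.
\end{lem}

\begin{proof}
The function $\Delta:=\kappa\rho^3-12S$ is right-continuous and $\Delta(M)=0$.

Suppose first that $t$ is regular and has a single preimage $x$. The components of $\G\setminus\{x\}$ are then $\{u<t\}$ and the bounded set $\{u>t\}$. So $x$ is interior to a stem and $\{u\ge t\}=\Omega_x$. Let $\psi_n(y):=\int_t^y\min\{\rho/f,n\}\,d\tau$ and $w:=\psi_n(u)$ on $\Omega_x$. Then $w(x)=0$ and
\[
\int_{\Omega_x}|w'|^2dx=\int_t^M(\psi_n')^2f\,d\tau\le\int_t^M\psi_n'\rho\,d\tau=\int_{\Omega_x}w\,dx.
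\]
By \eqref{torsion}, $\int_t^M\psi_n'\rho\,d\tau\le T(\Omega_x)$. Letting $n\to+\infty$ gives $S(t)\le T(\Omega_x)$, and \eqref{alongstem} yields $\Delta(t)\ge0$.

For arbitrary $t$, let $t'$ be the infimum of the set formed by $M$ and by the regular levels $\tau\ge t$ with $N(\tau)=1$. By right-continuity, $\Delta(t')\ge0$. At the regular levels in $(t,t')$ we have $N\ge2$, so by \eqref{CS}
\[
12\big(S(t)-S(t')\big)\le\int_t^{t'}3\rho^2(-\rho')\,d\tau\le\rho(t)^3-\rho(t')^3.
\]
As $\kappa\ge1$, this gives $\Delta(t)\ge\Delta(t')$.
\end{proof}

\begin{prop}\label{rearr}
For every tame $u$ on $\G$ there is $v\in H^1(\rr)$ such that
\[
\|v\|_2=\|u\|_2,\qquad\|v\|_p\ge\|u\|_p\quad\text{for all }p>2,\qquad\|v'\|_2^2\le\kappa\|u'\|_2^2.
\]
If $\kappa=1$, $\G$ has a stem and $u>0$ everywhere, the last inequality is strict.
\end{prop}

\begin{proof}
Set
\[
r(t):=\Big(\frac{12\,S(t)}{\kappa}\Big)^{1/3},\qquad\Phi(t):=\Big(\int_0^t2\tau\,\frac{\rho(\tau)}{r(\tau)}\,d\tau\Big)^{1/2}.
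\]
The function $r$ is continuous and strictly decreasing on $(0,M]$, with $r(M)=0$. Since $\int_0^M2\tau\rho\,d\tau=\|u\|_2^2$, the function $\Phi$ is finite, continuous and strictly increasing on $[0,M)$. Lemma \ref{modified} says that $r\le\rho$, whence $\Phi(t)\ge t$. At regular levels,
\begin{equation}\label{derivatives}
r'=-\frac{4\rho^2}{\kappa r^2f},\qquad\Phi'=\frac{t\rho}{\Phi r}.
\end{equation}
For $x\neq0$ define $v(x):=\Phi(t)$ if $2|x|=r(t)$, and $v(x):=0$ if $2|x|\ge r(0+)$. Then $|\{v>\Phi(t)\}|=r(t)$. Hence, for $p\ge2$,
\[
\int_\rr v^p\,dx=\int_0^Mp\,\Phi^{p-1}\Phi'\,r\,dt=\int_0^Mp\,\Phi^{p-2}\,t\rho\,dt\ge\int_0^Mp\,t^{p-1}\rho\,dt=\int_\G u^p\,dx,
\]
with equality for $p=2$. On $(0,+\infty)$ the function $v$ is continuous, monotone and $C^1$ off a closed countable set, so it is locally absolutely continuous. By \eqref{derivatives},
\begin{equation}\label{kinetic}
\int_\rr|v'|^2dx=4\int_0^M\frac{(\Phi')^2}{|r'|}\,dt=\kappa\int_0^M\frac{t^2}{\Phi^2}\,f\,dt\le\kappa\int_\G|u'|^2dx.
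\end{equation}
In particular the even function $v$ extends continuously to $x=0$, and $v\in H^1(\rr)$.

Under the additional assumptions, suppose that equality holds in \eqref{kinetic}. Then $\Phi(t)\equiv t$, so $\rho=r$ at regular levels, and on all of $(0,M]$ by right-continuity. Thus $\rho$ has no jumps and $u$ is constant on no interval. Moreover \eqref{derivatives} becomes $-\rho'f=4$. By \eqref{CS}, which is an equality when $N=1$, we get $N\equiv2$. By \eqref{degree}, the degrees of the points at any given level add up to $2$ or $4$. Since $\kappa=1$, no point has degree one, so all degrees in $\G$ are even.

However, a branch is a finite graph in which the root has degree one. It therefore contains a second vertex of odd degree, and this vertex has the same degree in $\G$. This is a contradiction.
\end{proof}

\subsection{Two test functions}\label{sub:test}

We use the soliton $\phi(x):=\operatorname{sech}^{1/2}(2x)$, for which
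\[
\|\phi'\|_2^2=\frac\pi4,\qquad\|\phi\|_2^2=\frac\pi2,\qquad\|\phi\|_6^6=\frac\pi4,\qquad Q(\phi)=C_\rr=\frac4{\pi^2}.
\]
For a function $u$ on a graph or an interval, and for $y\in[0,1]$, let
\[
F(u):=\int\big(|u'|^2+u^2-u^6\big)dx,\qquad g(y):=y\sqrt{1-y^4},\qquad P(y):=2\int_0^yg=\int_0^{y^2}\sqrt{1-z^2}\,dz.
\]
Then $\frac\pi4y^2\le P(y)\le y^2$, $P(1)=\frac\pi4$, and $P(y)=y^2+O(y^6)$ as $y\to0$. If $v\in H^1(0,L)$ takes values in $[0,1]$, then $F(v)=\int(|v'|^2+g(v)^2)\,dx$. Hence $F(v)\ge\int|(P\circ v)'|\,dx$ and
\begin{equation}\label{square}
F(v)=P(v(0))-P(v(L))+\|v'+g(v)\|_2^2.
\end{equation}
Note that $\phi'=-g(\phi)$ on $(0,+\infty)$ and $F(\phi)=\frac\pi2$. Finally, if $\|u'\|_2^2$, $\|u\|_2^2$ and $\|u\|_6^6$ differ by $O(\delta)$ from their values at $\phi$, then Taylor's formula gives, as $\delta\to0$,
\begin{equation}\label{taylor}
\log\frac{Q(u)}{C_\rr}=\frac4\pi\Big(\frac\pi2-F(u)\Big)+O(\delta^2).
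\end{equation}

The next result extends the signpost examples of \cite{AST3,D}.

\begin{prop}\label{tower}
If $\G$ has a hanging tower, then $\mu_\G<\mu_\rr$.
\end{prop}

\begin{proof}
After a large dilation, the tower is a quotient of $[-a,a]$ with $a$ large, and its stem has length greater than $1$. Put $\varepsilon:=\phi(a)$. Let $u:=\phi$ on the tower, which is well defined since $\phi$ is even. On the stem let $u:=\varepsilon(1-x)_+$, where $x$ is the distance from the tower, and let $u:=0$ elsewhere. Then \eqref{taylor} applies with $\delta=\varepsilon^2$, and
\[
F(u)=\frac\pi2-2P(\varepsilon)+\frac43\varepsilon^2-\frac17\varepsilon^6=\frac\pi2-\frac23\varepsilon^2+O(\varepsilon^6).
\]
Hence $Q(u)>C_\rr$ when $a$ is large enough.
\end{proof}

\begin{prop}\label{line}
Let $\mathcal L$ be the real line with a rooted graph $\Omega$ attached at the origin. If $12\,T(\Omega)>|\Omega|^3$, then some compactly supported $u\in H^1(\mathcal L)$ satisfies $Q(u)>C_\rr$.
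\end{prop}

\begin{proof}
The ratio $\vartheta:=12\,T(\Omega)/|\Omega|^3>1$ is invariant under dilations. Dilate $\mathcal L$ so that $|\Omega|=2a$, with $a\to0$. The torsion function $w$ of $\Omega$ is then $O(a^2)$, and $T(\Omega)=\vartheta T_0$ with $T_0:=\frac23a^3$. Define
\[
u:=\phi(a)+2w\quad\text{on }\Omega,\qquad u(x):=\phi(|x|+a)\quad\text{on the line.}
\]
We only have to compare $u$ on $\Omega$ with $\phi$ on $[-a,a]$. On this interval
\[
\phi=\phi(a)+2w_0+O(a^4),\qquad\phi'=2w_0'+O(a^3),
\]
where $w_0:=(a^2-x^2)/2$ satisfies $\int w_0\,dx=\int|w_0'|^2dx=T_0$. So \eqref{taylor} applies with $\delta=a^3$. With $W(y):=y^2-y^6$ we have $W'(\phi(a))=-4+O(a^2)$, and therefore
\begin{align*}
F(u|_\Omega)&=4\vartheta T_0+2aW(\phi(a))-8\vartheta T_0+O(a^5),\\
F(\phi|_{[-a,a]})&=4T_0+2aW(\phi(a))-8T_0+O(a^5).
\end{align*}
Thus $F(u)=\frac\pi2-\frac83(\vartheta-1)a^3+O(a^5)$, and $Q(u)>C_\rr$ for small $a$. We conclude by the density of compactly supported functions.
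\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By Proposition \ref{rearr}, $Q(u)\le\kappa_\G Q(v)\le\kappa_\G C_\rr$ for every tame $u$. Since $Q(|u|)=Q(u)$ and tame functions are dense among the nonnegative functions of $H^1(\G)$, we obtain $C_\G\le\kappa_\G C_\rr$, which is \eqref{bound}.

Let $\kappa_\G=1$, so that $\mu_\G=\mu_\rr$. If there is no stem, ground states do not exist by \cite[Theorem 1.2]{D}. If there is a stem and $u$ is a ground state, then $u$ has mass $\mu_\rr$ and zero energy, so $Q(u)=C_\rr$. The function $|u|$ is a ground state too, hence tame and positive. The strict inequality in Proposition \ref{rearr} then gives $v\in H^1(\rr)$ with $Q(v)>C_\rr$, which is impossible.

Finally, the function of Proposition \ref{line}, extended by zero, is admissible on the periodic graph in the last statement as soon as $d$ is large. \hfill$\Box$

\section{The threshold regime $\mu_\G=\mu_\rr$}\label{sec:threshold}

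\subsection{Preliminaries and compactness}

By a \emph{path} we mean a unit-speed curve in the graph that covers no arc twice; it may revisit a vertex.

\begin{defn}\label{def:fork}
A \emph{fork} at $x\in\G$ consists of four paths $\alpha,\beta,\beta_1,\beta_2$ of finite length, no two of which share an arc, such that $\alpha$ and $\beta$ start at $x$, $|\alpha|>|\beta|\ge0$, and $\beta_1,\beta_2$ have positive length and start at the final point of $\beta$.
\end{defn}

Proposition \ref{forks} shows that every point has a fork if $\G$ has a stem, no terminal edge and no hanging tower. The next lemma will show that a function concentrated at $x$ pays more at the branching of $\beta$ than it can save beyond the end of $\alpha$.

\begin{lem}\label{interval}
Let $L\ge0$ and let $v\in H^1(0,L)$ satisfy $0\le v\le1$ and $\|v\|_2^2\le\frac\pi2$.
\begin{itemize}
\item[(i)] For every $\theta\in[\frac34,1)$ there is $C_\theta$, depending only on $\theta$, such that
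\[
F(v)\ge P(v(0))-C_\theta\,v(0)^2e^{-2\theta L}.
\]
\item[(ii)] If $v(0)=1$, then $F(v)+\frac32P(v(L))\ge\frac\pi4+\frac16e^{-2L}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $h:=v'+g(v)$.

\textit{(i)} Define $\varepsilon\in(0,\frac12)$ by $1-16\varepsilon^4=\theta^2$, so that $g(y)\ge\theta y$ on $[0,2\varepsilon]$. Let $L_0:=2/\varepsilon^2$ and $C_\theta:=3e^{2L_0}$. If $L\le L_0$, the claimed lower bound is nonpositive, while $F(v)\ge0$. Otherwise, the bound on $\|v\|_2$ gives a first point $x_1\le L_0$ at which $v\le\varepsilon$, and $v(x_1)=\min\{v(0),\varepsilon\}$.

If $v$ reaches the value $2\varepsilon$ after $x_1$, then
\[
F(v)\ge\int_0^L|(P\circ v)'|\,dx\ge P(v(0))+P(2\varepsilon)-2P(\varepsilon)\ge P(v(0))+(\pi-2)\varepsilon^2.
\]
If it does not, then $v'+\theta v\le h$ on $[x_1,L]$. Integrating and using the Cauchy--Schwarz inequality,
\[
v(L)\le v(0)e^{L_0-\theta L}+\frac{\|h\|_2}{\sqrt{2\theta}}.
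\]
Since $(A+B)^2\le3A^2+\frac32B^2$ and $\theta\ge\frac34$, we get $P(v(L))\le v(L)^2\le C_\theta v(0)^2e^{-2\theta L}+\|h\|_2^2$. The claim follows from \eqref{square}.

\textit{(ii)} As $g(y)\le y$, we have $v'+v\ge h$, so $e^{-L}\le v(L)+\|h\|_2/\sqrt2$. Hence
\[
e^{-2L}\le2v(L)^2+\|h\|_2^2\le6\Big(\frac12P(v(L))+\|h\|_2^2\Big).
\]
By \eqref{square}, the last bracket equals $F(v)+\frac32P(v(L))-\frac\pi4$.
\end{proof}

\begin{prop}\label{compact}
Let $\G=\G(\ell)$ be a periodic graph with at least one stem and no terminal edge, and let $\ell_n\to\ell$. If every $\G(\ell_n)$ has a ground state of mass $\mu_\rr$, then so does $\G$.
\end{prop}

\begin{proof}
If $\mu_\G<\mu_\rr$, this follows from \cite[Theorem 1.3]{D}. Assume then $\mu_\G=\mu_\rr$. By Proposition \ref{tower} there is no hanging tower, so every point of $\G$ has a fork.

Let $u_n>0$ be a ground state of mass $\mu_\rr$ on $\G(\ell_n)$, and let $M_n:=\max u_n$. Since $u_n$ has nonpositive energy and $M_n^2\le2\|u_n\|_2\|u_n'\|_2$,
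\begin{equation}\label{sizes}
\frac{M_n^4}{4\mu_\rr}\le\|u_n'\|_2^2\le\frac13\|u_n\|_6^6\le\frac{\mu_\rr}3M_n^4.
\end{equation}
Let $\Psi_n:\G\to\G(\ell_n)$ be the natural map, affine on each edge, and put $\tilde u_n:=u_n\circ\Psi_n$. The three integrals in $Q$ change by factors $1+o(1)$ when $u_n$ is replaced by $\tilde u_n$. After a translation, $\tilde u_n$ has a maximum point $x_n\in\K_0$. Along a subsequence, $x_n\to x$ and $M_n\to M_\infty\in[0,+\infty]$.

Set $k_n:=M_n^2/\sqrt3$, and consider $U_n:=u_n(\cdot/k_n)/M_n$ on the graph $\G(\ell_n)$ dilated by $k_n$. A change of variables gives
\begin{equation}\label{normalized}
\max U_n=1,\qquad\|U_n\|_2^2=\frac\pi2,\qquad F(U_n)=\frac\pi2+\frac{2E(u_n,\G(\ell_n))}{k_nM_n^2}\le\frac\pi2.
\end{equation}

\textit{Step 1: $M_\infty<+\infty$.} For large $n$ there is a fork $\alpha^n,\beta^n,\beta_1^n,\beta_2^n$ at $\Psi_n(x_n)$ with
\[
|\alpha^n|\to a,\qquad|\beta^n|\to b<a,\qquad|\beta_j^n|\ge\eta>0.
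\]
Indeed, if $x$ is not a vertex, the paths $\alpha,\beta$ of a fork at $x$ leave in opposite directions, and we slide their common starting point to $x_n$. If $x$ is a vertex, we let $\beta$ run from $x_n$ to $x$, we let $\alpha$ run from $x_n$ away from $x$ for a small fixed length, and we take $\beta_1,\beta_2$ along two other directions at $x$. In both cases we then apply $\Psi_n$.

Suppose that $k_n\to+\infty$. Fix $\theta\in[\frac34,1)$ with $\theta a>b$, and let $c_n$ be the value of $U_n$ at the final point of the dilated path $\beta^n$. By \eqref{normalized}, Lemma \ref{interval} applies to $U_n$ along each of the four dilated paths. For large $n$, part (i) shows that each $\beta_j^n$ contributes to $F(U_n)$ at least
\[
P(c_n)-C_\theta c_n^2e^{-2\theta k_n\eta}\ge\tfrac34P(c_n).
\]
The integrand of $F(U_n)$ is nonnegative, so we may discard the rest of the graph. Using (i) on $\alpha^n$ and (ii) on $\beta^n$, we obtain for large $n$
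\[
F(U_n)\ge\frac\pi4-C_\theta e^{-2\theta k_n|\alpha^n|}+\frac\pi4+\frac16e^{-2k_n|\beta^n|}>\frac\pi2,
\]
contradicting \eqref{normalized}.

\textit{Step 2: $M_\infty>0$.} Fix $y\in D$ and a shortest path $\gamma$ in $\K$ from $\sigma(y)$ to $y$. Its copies $\gamma_i\subset\K_i$ form a path $\Gamma:\rr\to\G$ going to infinity in both directions. Such a path cannot run through a stem, so $\omega:=|\K|/|\gamma|>1$. Let $v_n:=\tilde u_n\circ\Gamma\in H^1(\rr)$, so that $\|v_n'\|_2\le\|\tilde u_n'\|_2$.

For $p\in\{2,6\}$, the averages of $\tilde u_n^p$ over $\K_i$ and over $\gamma_i$ differ by at most $\int_{\K_i}|(\tilde u_n^p)'|\,dx$. Summing over $i$ and using \eqref{sizes},
\[
\Big|\int_\G\tilde u_n^p\,dx-\omega\int_\rr v_n^p\,dx\Big|\le p\,|\K|\,M_n^{p-2}\|\tilde u_n\|_2\|\tilde u_n'\|_2=O(M_n^p).
\]
On the other hand $\int_\G\tilde u_n^p\,dx\ge cM_n^{p-2}$ for some $c>0$, by the mass constraint and \eqref{sizes}. If $M_n\to0$, it follows that $\int_\G\tilde u_n^p\,dx=(\omega+o(1))\int_\rr v_n^p\,dx$ for both exponents. Then
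\[
C_\rr\le Q(u_n)\le\big(\omega^{-1}+o(1)\big)Q(v_n)\le\big(\omega^{-1}+o(1)\big)C_\rr,
\]
which is impossible.

\textit{Step 3: conclusion.} By Step 1 and \eqref{sizes}, $\tilde u_n$ is bounded in $H^1(\G)$. Along a subsequence it converges to some $u$, weakly and locally uniformly. By Step 2, $u(x)=M_\infty>0$, so $\nu:=\|u\|_2^2\in(0,\mu_\rr]$. Since $\|\tilde u_n-u\|_2^2\to\mu_\rr-\nu<\mu_\G$, we have $E(\tilde u_n-u,\G)\ge0$ for large $n$. Weak convergence and the Brezis--Lieb lemma \cite{BL} give
\[
E(u,\G)=E(\tilde u_n,\G)-E(\tilde u_n-u,\G)+o(1)\le o(1).
\]
Thus $0\ge E(u,\G)\ge\frac12\|u'\|_2^2(1-\nu^2/\mu_\G^2)$. This forces $\nu=\mu_\G=\mu_\rr$ and $E(u,\G)=0=\mathcal E_\G(\mu_\rr)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}

By \eqref{cont}, the lengths $\ell$ of type (I) form an open set. By Proposition \ref{compact}, so do the lengths of type (N).

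\begin{proof}[Proof of Theorem \ref{thm2}]
Continuity follows from \eqref{cont}, and the limit as $s\to0$ from \eqref{bound} and Proposition \ref{short}.

For the other limit, choose a stem $e$ of $\G$ whose head contains no stem. In $\G_s$ dilated by $1/s$, this stem has length $|e|$ and its head has length $O(1/s)$. Take any nonzero $v\in H^1(\rr^+)$ supported in $[0,|e|]$. Place it on the stem with the origin at the head, and extend it by $v(0)$ on the head and by zero elsewhere. This shows that $\liminf_{s\to+\infty}C_{\G_s}\ge Q(v)$. By density and scaling, the supremum of these values $Q(v)$ is $C_{\rr^+}$. Since $\mu_{\G_s}\ge\mu_{\rr^+}$, we get $\mu_{\G_s}\to\mu_{\rr^+}$.

A tower contains no stem, so the presence of a hanging tower does not depend on $s$. Part (i) thus follows from Proposition \ref{tower}.

In case (ii), $\G_s$ is of type (N) for small $s$ by Proposition \ref{short} and Theorem \ref{thm1}, and of type (I) for large $s$ by the limit just proved. Hence
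\[
s_1:=\inf\{s:\G_s\text{ is not of type (N)}\},\qquad s_2:=\sup\{s:\G_s\text{ is not of type (I)}\}
\]
satisfy $0<s_1\le s_2<+\infty$. Types (I) and (N) correspond to disjoint open sets of values of $s$, and each of $s_1,s_2$ is a boundary point of one of them. So $s_1$ and $s_2$ belong to neither set, and $\G_{s_1},\G_{s_2}$ are of type (S).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
As there is no terminal edge, $\kappa_{\G(\ell)}<4$, and \eqref{bound} gives $\mu_{\G(\ell)}>\mu_{\rr^+}$. Every value in $(\mu_{\rr^+},\mu_\rr)$ is attained, by Theorem \ref{thm2}. A self-loop at a vertex of degree $3$ is a hanging tower for every $\ell$, and (i) follows.

In case (ii), choose $\ell$ with pairwise distinct entries. A hanging tower with one circle is excluded by assumption. One with more circles would contain two edges with the same endpoints and the same length. These would be translates of each other, which is impossible, since a nontrivial translation leaves no non-empty finite set invariant. So Theorem \ref{thm2}(ii) applies to $\G(\ell)$, and all three types occur. The last statement holds because a path cannot be covered by two disjoint open sets that both meet it.
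\end{proof}

\section{Graphs with half-lines}\label{sec:half}

\begin{proof}[Proof of Theorem \ref{thm4}]
\textit{(i)} Inequality \eqref{bound} follows from Proposition \ref{rearr} as before. Let $\kappa_\G=1$ and $p\in(2,6]$. Every compactly supported function on $\rr$ can be placed on a half-line, so $\mathcal E_\G(\mu)\le\mathcal E_\rr(\mu)$. If there were a ground state $u$, which we may take positive, Proposition \ref{rearr} would give $v\in H^1_\mu(\rr)$ with $E(v,\rr)<E(u,\G)\le\mathcal E_\rr(\mu)$, a contradiction.

\textit{(ii)} Use Proposition \ref{tower} for the first claim, and Proposition \ref{short} with part (i) for small $s$. The proof that $\mu_{\G_s}\to\mu_{\rr^+}$ as $s\to+\infty$ is unchanged.

\textit{(iii)} It is enough to prove Proposition \ref{compact} in this setting. The proofs of Theorems \ref{thm2}--\ref{thm3} then apply, with part (i) in place of Theorem \ref{thm1}. In the proof of that proposition, \cite[Theorem 3.4]{AST3} replaces \cite[Theorem 1.3]{D}. Apart from this, periodicity was used only to keep $x_n$ in a compact set and in Step 2.

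Let $\mathcal C$ be the union of the bounded edges, and let $\delta_n>0$ be the minimum of $U_n$ on the corresponding part of the dilated graph. Every regular level of $U_n$ below $\delta_n$ is attained on each half-line, hence at least three times. Moreover, with $N$ counting the preimages under $U_n$, \eqref{normalized} gives
\begin{equation}\label{count}
\frac\pi2\ge F(U_n)\ge\int|(P\circ U_n)'|\,dx=\int_0^1N(t)P'(t)\,dt.
\end{equation}
If $x_n$ were on a half-line, it would lie on a path going to infinity in both directions. Then $N\ge2$ at all regular levels, and the right-hand side of \eqref{count} would be at least $\frac\pi2+P(\delta_n)$. Hence $x_n\in\mathcal C$.

If $M_n\to0$, then $k_n\to0$. Since $\|U_n'\|_2^2\le F(U_n)\le\frac\pi2$ and $\mathcal C$ is connected, we get $1-\delta_n=O(\sqrt{k_n})\to0$. Now \eqref{count} gives $\frac\pi2\ge3P(\delta_n)\to\frac{3\pi}4$, which is false. This replaces Step 2.

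\textit{(iv)} This follows from part (i) and Proposition \ref{line}.
\end{proof}

\appendix
\section{Appendix}\label{app}

We prove here that forks, in the sense of Definition \ref{def:fork}, exist on the graphs of Sections \ref{sec:threshold}--\ref{sec:half} that have no hanging tower.

\begin{prop}\label{forks}
If $\G$ has a stem, no terminal edge and no hanging tower, then there is a fork at every $x\in\G$.
\end{prop}

\begin{proof}
Every vertex has degree at least $3$. If $x$ is a vertex, take $\beta$ of length zero and three short segments starting at $x$.

Otherwise, we grow two paths from $x$ at the same speed. At the start of each stage the following holds:
\begin{itemize}
\item the two paths have the same length, share no arc and end at the same point $y$;
\item their union $\mathcal T$ is a tower with root $y$ (at the first stage, $\mathcal T=\{x\}$ and $y=x$);
\item the rest of $\G$ is attached to $\mathcal T$ only at $y$, where exactly two directions are still unused.
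\end{itemize}
Prolong the paths along these two directions until they meet or one of them reaches a vertex. This does happen, for otherwise $\G$ would consist of $\mathcal T$ and two half-lines, and would have no stem. They cannot meet inside an edge, for then $\G$ would be compact. So one of them, say $\beta$, stops at a vertex $z\notin\mathcal T$. Call the other one $\alpha$.

If $\alpha$ stops at a point different from $z$, then at least two directions at $z$ are unused, and we take short segments $\beta_1,\beta_2$ along them. As no point has degree one, $\alpha$ can be prolonged slightly, and we obtain a fork.

If $\alpha$ also stops at $z$, the two paths form a tower with root $z$. It is attached to the rest of $\G$ only at $z$, where $\deg z-2$ directions are unused. If $\deg z=3$, it is a hanging tower, which is excluded. If $\deg z\ge5$, we use one of these directions to prolong $\alpha$ and two others for $\beta_1,\beta_2$, obtaining a fork. If $\deg z=4$, we pass to the next stage.

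If there were infinitely many stages, $\G$ would be an increasing union of towers and would have no stem. So the procedure ends with a fork.
\end{proof}

\end{document}
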